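# A short proof of the Dion–Ray rank bound over $\mathbb Z_p^2$-extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an abelian variety over an imaginary quadratic field $K$, supersingular above a split prime $p$. Under hypotheses on signed Selmer groups and Coleman maps, Dion and Ray bound the rank of $A^\vee$ in the $n$-th layer of the $\mathbb Z_p^2$-extension by $O(p^n)$. We give a short proof of both forms of their theorem. The arithmetic is Poitou–Tate duality, applied one character at a time. The rest is Noetherianity and Strassman's theorem. The proof also supplies a count of characters that is missing from the original argument.

## 1. Introduction

### Previous results

Lei and Sprung [LS] introduced the bound $O(p^n)$ in this setting for elliptic curves over $\mathbb Q$. Lei and Ponsinet [LP] gave a criterion for a supersingular abelian variety to have bounded rank in the cyclotomic tower. Their criterion is the non-vanishing of a determinant of the Coleman maps of Büyükboduk and Lei [BL].

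Dion and Ray [DR] combined these methods to obtain Theorems A and B, stated in §2. In related work, Hung and Lim [HL] give explicit bounds for elliptic curves under an $\mathfrak M_H(G)$-conjecture, and Ray and Sprung [RS] give a criterion for the cotorsion hypothesis. I know of no proof of Theorems A and B other than that of [DR].

### What is new

**A shorter route.** The argument of [DR] splits the dual Selmer group of each layer into a fine part and a local cokernel, and compares consecutive layers. It uses:

- a control theorem for fine Selmer groups;
- the vanishing of local $p$-torsion;
- Harris's growth theorem;
- the Cuoco–Monsky decomposition;
- the rank of the global Iwasawa cohomology;
- for Theorem B, a two-variable valuation formula from [LS].

We use none of these. Lemmas 1 and 2 reduce the problem directly to counting the zeros of a determinant. Theorem B then follows in a few lines, without passing through Theorem A.

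**A complete count.** A character has a pair of levels $(r,s)$, and the hypothesis (H-large) says that the determinant is non-zero when $|r-s|$ is large. Lemma 4.11 of [DR] (arXiv numbering; the lemma on $\Xi_n$) asserts that the number of zeros with $\max(r,s)=n$ is bounded. For its application, a bound on the number of Galois orbits would suffice.

The proof given there bounds only the number of *pairs* $(r,s)$. But the single pair $(n,n)$ carries $p^{2n-2}(p-1)^2$ characters, in $p^{n-1}(p-1)$ orbits, and (H-large) says nothing directly about them. As written, that argument gives only $O(p^{2n})$.

Proposition 3 bounds the zeros within a pair of levels. It is an elementary statement about finite products of polynomial matrices, and it is needed only for Theorem A.

From [DR] we take only the definitions of the objects in the statements. The idea of testing characters with this determinant comes from [LP], [LS] and [DR].

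## 2. Setting and statements

Let $p$ be an odd prime that splits in $K$ as $\mathfrak p\bar{\mathfrak p}$, and let $\mathfrak q$ denote either factor. Let $K_\infty/K$ be the $\mathbb Z_p^2$-extension, with group $\Gamma$, and let $K_n$ be the fixed field of $\Gamma^{p^n}$. As in [DR], assume that $K_\infty$ meets the Hilbert class field only in $K$. Then
$$\Lambda=\mathbb Z_p[[\Gamma]]=\mathbb Z_p[[x-1,y-1]],$$
where $x=\gamma_{\mathfrak p}$ and $y=\gamma_{\bar{\mathfrak p}}$ generate the two inertia groups.

A root of unity has *level* $s$ if its order is $p^s$. A *character* means a finite-order character $\theta$ of $\Gamma$, written $\theta=(\xi,\zeta)=(\theta(x),\theta(y))$. A set of characters is **thin** if it has $O(p^n)$ elements in $\mu_{p^n}^2$.

Let $A/K$ have dimension $g$ and good supersingular reduction at both primes above $p$. Let $\Sigma$ consist of the infinite place, the primes above $p$ and the bad primes. Put
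$$\mathcal G=\operatorname{Gal}(K_\Sigma/K),\qquad \mathbf T=T_pA\otimes\Lambda^\iota .$$
The cohomology of $\mathbf T$ is the Iwasawa cohomology of $T_pA$. For a character $\theta$, put
$$E=\mathbb Q_p(\theta),\qquad V_\theta=\mathbf T\otimes_{\Lambda,\theta}E,\qquad W_\theta=V_\theta^*(1)=V_pA^\vee\otimes\theta .$$
We write $z_\theta$ for the specialisation of a class $z$, and $H^1_{/f}=H^1/H^1_f$.

### Frobenius

Fix a basis of the Dieudonné module of $T_pA$ at $\mathfrak q$ whose first $g$ vectors span $\mathrm{Fil}^0$. Frobenius has matrix $\varphi_{\mathfrak q}=C_{\mathfrak q}\operatorname{diag}(I_g,p^{-1}I_g)$ with $C_{\mathfrak q}\in \mathrm{GL}_{2g}(\mathbb Z_p)$. Let $\Phi_k$ be the $p^k$-th cyclotomic polynomial. Omitting $\mathfrak q$ from the notation, put
$$\Delta_k=\operatorname{diag}(I_g,\Phi_kI_g),\qquad C_k=\Delta_kC^{-1},\qquad H_k=C_k\cdots C_1,\qquad H_0=I_{2g}.$$
Let $H_k^+$ be the upper $g$ rows of $H_k$.

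If $\zeta$ has level $s\ge1$, then $\Phi_k(\zeta)$ is non-zero for $k<s$, zero for $k=s$, and $p$ for $k>s$. Hence
$$H_{s-1}(\zeta)\text{ is invertible},\qquad \text{the lower half of }H_s(\zeta)\text{ is }0,\qquad C_k(\zeta)=\varphi^{-1}\ \ (k>s).\tag{1}$$

Supersingular means that all slopes of $\varphi$ are $-1/2$ [LP, §1.2]. It follows that
$$\varphi^e\text{ is a scalar for some }e\ge1.\tag{2}$$
Indeed, the Frobenius endomorphism $\pi$ of the reduction over $\mathbb F_p$ is semisimple. For each eigenvalue $\alpha$, the number $\alpha^2/p$ is an algebraic integer all of whose conjugates have modulus $1$, so it is a root of unity. Thus a power of $\pi$ is an integer. Finally, $\varphi$ is the inverse transpose of $\pi$ acting on $H^1_{\rm cris}$.

### Coleman maps

The Coleman maps
$$\mathrm{Col}_{\mathfrak q}:H^1(K_{\mathfrak q},\mathbf T)\to\Lambda^{2g}$$
are $\Lambda$-linear. By construction they factor the Loeffler–Zerbes regulator as $\mathcal L_{\mathfrak q}=M_{\mathfrak q}(\gamma_{\mathfrak q})\,\mathrm{Col}_{\mathfrak q}$, where $M=\lim_k\varphi^{k+1}H_k$. See [BL, Theorem 1.1], [LZ, Theorem 4.7] and [DR, §3].

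Suppose that $\theta(\gamma_{\mathfrak q})$ has level $r\ge1$. The interpolation formula [LZ, Theorem 4.15] says that $\mathcal L_{\mathfrak q}(z)(\theta)$ equals $\varphi^{r+1}\exp^*(z_\theta)$ times a non-zero constant independent of $z$. Over $\mathbb C_p$, the map $\exp^*$ identifies $H^1_{/f}(K_{\mathfrak q},V_\theta)$ with $\mathrm{Fil}^0$. By (1), $M=\varphi^{r+1}H_r$ at $\theta(\gamma_{\mathfrak q})$. So there is an isomorphism
$$H^1_{/f}(K_{\mathfrak q},V_\theta)\otimes_E\mathbb C_p\cong\mathbb C_p^g
\quad\text{under which}\quad
z_\theta\mapsto H^+_{\mathfrak q,r}(\theta(\gamma_{\mathfrak q}))\,\mathrm{Col}_{\mathfrak q}(z)(\theta).\tag{3}$$

Let $J=(J_{\mathfrak p},J_{\bar{\mathfrak p}})$ be a pair of subsets of $\{1,\dots,2g\}$ of total size $2g$. Let $\mathrm{Col}_{J_{\mathfrak q}}$ consist of the coordinates of $\mathrm{Col}_{\mathfrak q}$ indexed by $J_{\mathfrak q}$. The signed Selmer group
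$$\mathrm{Sel}_J\subset H^1(K_\Sigma/K_\infty,A^\vee[p^\infty])$$
is defined by the unramified condition away from $p$, and by the annihilator of $\ker\mathrm{Col}_{J_{\mathfrak q}}$ at $\mathfrak q$. Let $X_J$ be its Pontryagin dual.

### The determinant

Let $\mathbf c=(c_1,\dots,c_{2g})$ be a tuple in $H^1(\mathcal G,\mathbf T)$. Let $Z$ be the $4g\times2g$ matrix whose $j$-th column is $\mathrm{Col}_{\mathfrak p}(c_j)$ stacked on $\mathrm{Col}_{\bar{\mathfrak p}}(c_j)$. For $\theta=(\xi,\zeta)$ of levels $r,s\ge1$, put
$$L_\theta=\begin{pmatrix}H^+_{\mathfrak p,r}(\xi)&0\\0&H^+_{\bar{\mathfrak p},s}(\zeta)\end{pmatrix},
\qquad D_{\mathbf c}(\theta)=\det\big(L_\theta Z(\theta)\big).$$
By the Cauchy–Binet formula, this is the sum $\sum_J H_{I_0,J,r,s}\mathrm{Col}_{T,J}(\mathbf c)(\theta)$ of [DR]. Their hypothesis therefore implies the following form of it, which is all we use.

> **(H-large)** There are $\mathbf c$ and $n_0\ge0$ such that $D_{\mathbf c}(\theta)\ne0$ whenever $r$, $s$ and $|r-s|$ all exceed $n_0$.

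**Theorem A.** *Suppose that $X_J$ is $\Lambda$-torsion for some $J$, and that (H-large) holds. Then*
$$\operatorname{rank}A^\vee(K_n)\le\operatorname{corank}_{\mathbb Z_p}\mathrm{Sel}_{p^\infty}(A^\vee/K_n)=O(p^n).\tag{$*$}$$

**Theorem B.** *Suppose that $C_{\mathfrak p}$ and $C_{\bar{\mathfrak p}}$ are block anti-diagonal. Suppose that $X_J$ is $\Lambda$-torsion for the four $J$ in which each $J_{\mathfrak q}$ is $\{1,\dots,g\}$ or $\{g+1,\dots,2g\}$. Then $(*)$ holds.*

### Standard tools

We use local duality and Poitou–Tate duality [PR, Appendix A], together with two other standard facts.

*Base change* [Ne, §8.4]. For $\mathcal G$ and for the local Galois groups, which have $p$-cohomological dimension at most $2$, the modules $H^i(\mathbf T)$ are finitely generated. We have $H^2(V_\theta)=H^2(\mathbf T)\otimes_\theta E$. The cokernel of $H^1(\mathbf T)\otimes_\theta E\to H^1(V_\theta)$ is $\operatorname{Tor}_1^\Lambda(H^2(\mathbf T),E)$.

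*Strassman's theorem.* Let $\sum a_jt^j$ be a non-zero series converging on $|t|\le R$. Its number of zeros in that disc is at most the last index $j$ maximising $|a_j|R^j$.

The same bound holds for a finite sum $\sum a_jP_j(t)$, if each $P_j$ is monic of degree $j$ with all its roots in the disc. Indeed, the coefficient of $t^i$ in $P_j$ has absolute value at most $R^{j-i}$, so the change of basis preserves the last maximising index.

## 3. Reduction to counting zeros

The first lemma is a weak form of a theorem of Monsky [Mo].

**Lemma 1.** *The zeros of a non-zero $h\in\Lambda$ form a thin set.*

*Proof.* Write $h=\sum_jh_j(x)(y-1)^j$. The ideal of $\mathbb Z_p[[x-1]]$ generated by all the $h_j$ is generated by $h_0,\dots,h_\lambda$ for some $\lambda$. So for every $\xi$, the maximum of $|h_j(\xi)|$ is attained at some $j\le\lambda$. By Weierstrass preparation, this maximum is non-zero for all but finitely many $\xi$. When it is non-zero, $h(\xi,y)$ has at most $\lambda$ zeros in $|y-1|<1$, by Strassman's theorem. ∎

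**Lemma 2.** *Suppose that some $X_J$ is torsion. Suppose that every $\theta$ outside a thin set satisfies $D_{\mathbf c}(\theta)\ne0$ for some $\mathbf c$. Then $(*)$ holds.*

*Proof.* The inequality in $(*)$ is Kummer theory. By [BK, Example 3.11] and decomposition into characters,
$$\operatorname{corank}\mathrm{Sel}_{p^\infty}(A^\vee/K_n)=\sum_{\theta\in\mu_{p^n}^2}\dim_EH^1_f(K,W_\theta).$$
The natural lattice in $W_\theta$ reduces to $A^\vee[p]$ modulo a uniformiser. Hence every summand is at most $\dim_{\mathbb F_p}H^1(\mathcal G,A^\vee[p])$. It remains to show that the summands vanish outside a thin set.

For finite $v\nmid p$ we have $H^1(K_v,V_\theta)=0$. So Poitou–Tate duality gives an exact sequence
$$H^1(\mathcal G,V_\theta)\to\bigoplus_{\mathfrak q\mid p}H^1_{/f}(K_{\mathfrak q},V_\theta)\to H^1_f(K,W_\theta)^*\to H^2(\mathcal G,\mathbf T)\otimes_\theta E .$$
By (3), the first map is onto if $D_{\mathbf c}(\theta)\neq0$. If $H^2(\mathcal G,\mathbf T)$ is torsion, the last term vanishes outside a thin set, by Lemma 1 applied to a non-zero annihilator.

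To see that it is torsion, consider the map $H^2(\mathcal G,\mathbf T)\to\bigoplus_{v\in\Sigma}H^2(K_v,\mathbf T)$. Its kernel is dual to the group of locally trivial classes in $H^1(K_\Sigma/K_\infty,A^\vee[p^\infty])$, so it is a quotient of $X_J$. For finite $v$, the module $H^2(K_v,\mathbf T)=\mathbf T(-1)_{G_{K_v}}$ is torsion, because $v$ does not split completely in $K_\infty$. ∎

## 4. Proof of Theorem B

If $\xi$ has level $r\ge1$, then $H_r^+(\xi)$ is the upper half of the invertible matrix $C^{-1}H_{r-1}(\xi)$. This matrix is block diagonal for even $r$ and block anti-diagonal for odd $r$. Hence $D_{\mathbf c}(\theta)$ is a non-zero multiple of $\det Z_J(\theta)$. Here $Z_J$ consists of the rows of $Z$ indexed by $J$, and $J$ is the one of the four pairs determined by the parities of $r$ and $s$.

By Lemmas 1 and 2, it suffices to find, for each of the four $J$, a tuple $\mathbf c$ with $\det Z_J\neq0$ in $\Lambda$. That is, we must show that the image of $H^1(\mathcal G,\mathbf T)$ in
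$$Y_J=\bigoplus_{\mathfrak q}\operatorname{im}\mathrm{Col}_{J_{\mathfrak q}}\subset\Lambda^{2g}$$
has rank $2g$. By Poitou–Tate duality, the quotient of $Y_J$ by this image is a subquotient of $X_J$, hence torsion. So we only need $Y_J$ to have rank $2g$.

By Lemma 1, there is a $\theta$ with positive levels of the parities belonging to $J$ that lies outside the supports of the torsion modules $H^2(K_{\mathfrak q},\mathbf T)$. By base change, the classes $z_\theta$ span $H^1(K_{\mathfrak q},V_\theta)$. By (3), the values at $\theta$ of the elements of $Y_J$ then span $E^{2g}$. Thus $Y_J$ has rank $2g$. ∎

## 5. Proof of Theorem A

In general, $D=D_{\mathbf c}$ is given by a different power series for each pair of levels, so Lemma 1 does not apply. We imitate its proof, expanding in a translation variable $w$ instead of in $y$.

In this section $Z$ may be any $4g\times2g$ matrix over $\Lambda$. The symbols $C$, $H_k$, $\varphi$ and $e$ refer to $\bar{\mathfrak p}$.

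**Proposition 3.** *There are a non-zero $h\in\Lambda$ and a constant $B$ with the following property. Let $\xi\ne1$ and $s\ge1$. Suppose that $D(\xi,\zeta')\ne0$ for some $\zeta'$ whose level $s'$ satisfies $s'\ge s$ and $s'\equiv s\pmod e$. Then at most $B$ roots of unity $\zeta$ of level $s$ satisfy*
$$D(\xi,\zeta)=0\quad\text{and}\quad h(\xi,\zeta)\ne0.$$

*Proof.* **Step 1: translation.** For $w^{p^k}=1$, put
$$G_w(y)=H_k(y)^{-1}H_k(wy).$$
This does not depend on $k$, because $C_i(wy)=C_i(y)$ for $i>k$. Let $F_w$ be the vector of the $N=\binom{4g}{2g}$ maximal minors of
$$\operatorname{diag}\big(I_{2g},G_w(y)\big)\,Z(x,wy).$$
By Cauchy–Binet, for any $4g\times2g$ matrix $Y$, the determinant $\det(L_\theta Y)$ is a linear form $\ell_\theta$ in the maximal minors of $Y$.

Let $\theta=(\xi,\zeta)$ with $\zeta$ of level $s$. Suppose that $\eta\zeta$ has level $s'\ge s$, with $s'\equiv s\pmod e$. We claim that $F_\eta$ has no pole at $\theta$, and that
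$$D(\xi,\eta\zeta)=0\iff\ell_\theta\big(F_\eta(\theta)\big)=0.\tag{4}$$

Write $H_{s'}=UH_s$, where $U=C_{s'}\cdots C_{s+1}$. By (1) and (2), $U(\zeta)=\varphi^{s-s'}$ is a non-zero scalar $u$. Since $\eta^{p^{s'}}=1$, we have
$$G_\eta(y)=H_{s-1}(y)^{-1}\,C\,\Delta_s(y)^{-1}\cdot U(y)^{-1}H_{s'}(\eta y).$$
By (1), the lower half of $U(y)^{-1}H_{s'}(\eta y)$ vanishes at $y=\zeta$. This cancels the simple pole of $\Delta_s^{-1}$, so $G_\eta$ has no pole at $\zeta$. Moreover $H_{s'}(\eta\zeta)=uH_s(\zeta)G_\eta(\zeta)$. Hence $D(\xi,\eta\zeta)=u^g\ell_\theta(F_\eta(\theta))$, which proves the claim.

**Step 2: one expansion for all levels.** Put $P_0=d_0=1$. For $k\ge1$ and $p^{k-1}\le j<p^k$, put
$$P_j(w)=(w^{p^{k-1}}-1)(w-1)^{j-p^{k-1}},\qquad d_j(y)=\big(\Phi_1(y)\cdots\Phi_k(y)\big)^{2g}.$$
Then $P_j$ is monic of degree $j$, and $\deg d_j\le2gpj$.

Regard $w$ as a variable modulo $w^{p^k}-1$. The matrix $\Phi_1\cdots\Phi_k\,H_k^{-1}$ has entries in $\mathbb Z_p[y]$. So $(\Phi_1\cdots\Phi_k)^{2g}F_w$ has entries in $\Lambda[w]/(w^{p^k}-1)$. This ring has the $\Lambda$-basis $(P_j)_{j<p^k}$, and we may write
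$$F_w=\sum_{j<p^k}P_j(w)f_j,\qquad f_j\in\operatorname{Frac}(\Lambda)^N.\tag{5}$$
Reduction modulo $w^{p^{k-1}}-1$ takes $F_w$ to the corresponding vector for $k-1$, and kills the $P_j$ with $j\ge p^{k-1}$. So $f_j$ does not depend on $k$. Taking the least $k$ with $j<p^k$ gives $d_jf_j\in\Lambda^N$.

Let $\mathcal N\subset\Lambda^N$ be the submodule generated by all the $d_jf_j$. Since $\Lambda$ is Noetherian, it is generated by those with $j\le\lambda$, for some $\lambda\ge1$.

Take a projection of $\operatorname{Frac}(\Lambda)^N$ onto the span of $\mathcal N$ and clear denominators. This gives a non-zero $h\in\Lambda$ and a matrix $\Pi$ with columns in $\mathcal N$ such that $\Pi f_j=hf_j$ for all $j$.

Finally, fix $m$ with $p^m\ge4gp$, and put $B=2\lambda p^m$. None of these choices depends on $\xi$ or $s$.

**Step 3: non-vanishing.** Let $\xi,s,\zeta'$ be as in the statement. Fix $\theta=(\xi,\zeta)$ with $\zeta$ of level $s$ and $h(\theta)\neq0$. Put
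$$b_j=\ell_\theta\big((d_jf_j)(\theta)\big).$$
Each $b_j$ is a combination of $b_0,\dots,b_\lambda$ with coefficients of absolute value at most $1$. So $\beta=\max_j|b_j|$ is attained at some index $i\le\lambda$.

We claim that $\beta\neq0$. Take $\eta=\zeta'/\zeta$. By (5), we have $hF_\eta=\Pi F_\eta$, and by Step 1 we may evaluate this identity at $\theta$. If $\beta=0$, then $\ell_\theta$ kills every column of $\Pi(\theta)$, so it kills $F_\eta(\theta)$. By (4), this contradicts $D(\xi,\zeta')\ne0$.

**Step 4: counting.** We may assume $p^s>B$, since otherwise there is nothing to prove. Put
$$k=s-m,\qquad\rho=|\zeta-1|,\qquad R=\rho^{p^m}<1.$$
Then $p^k>\lambda$, and $\mu_{p^k}$ lies in the disc $|w-1|\le R$.

For $j<p^k$, every root of the monic polynomial $d_j$ has level less than $s$, so it lies at distance exactly $\rho$ from $\zeta$. Therefore
$$1\ge|d_j(\zeta)|\ge\rho^{2gpj}\ge R^{j/2}.$$
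Every element of the coset $\zeta\mu_{p^k}$ has level $s$. By (4) and (5), the zeros of $D(\xi,\cdot)$ on this coset correspond to the roots in $\mu_{p^k}$ of
$$Q(w)=\sum_{j<p^k}a_jP_j(w),\qquad a_j=b_j/d_j(\zeta).$$
The coefficients satisfy
$$|a_i|R^i\ge\beta R^\lambda>0,\qquad |a_j|R^j\le\beta R^{j/2}<\beta R^\lambda\quad\text{for }j>2\lambda .$$
By Strassman's theorem with $t=w-1$, the polynomial $Q$ has at most $2\lambda$ roots in the disc.

The roots of unity of level $s$ form fewer than $p^m$ cosets of $\mu_{p^k}$. We have shown that each coset on which $h(\xi,\cdot)$ is not identically zero contains at most $2\lambda$ zeros of $D(\xi,\cdot)$. This gives the bound $B$. ∎

**Proof of Theorem A.** Take $\mathbf c$ and $n_0$ from (H-large), and $h$ and $B$ from Proposition 3. The characters with $r\le n_0$ or $s\le n_0$ form a thin set. So do the zeros of $h$, by Lemma 1. Discard both sets.

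Fix $\xi$ of level $r>n_0$. By (H-large), $D(\xi,\zeta')\ne0$ for all $\zeta'$ of sufficiently large level. So Proposition 3 applies to every $s\ge1$. By (H-large) again, the remaining zeros $(\xi,\zeta)$ lie in the at most $2n_0+1$ levels $s$ with $|r-s|\le n_0$. There are therefore at most $(2n_0+1)B$ of them.

Since $\mu_{p^n}$ contains $p^n$ values of $\xi$, the zeros of $D$ form a thin set. Lemma 2 now gives $(*)$. ∎
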